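# On the amount of data needed to detect the breakdown of linear response in the logistic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long a time series must be before a goodness-of-fit test can detect that the logistic map has no linear response. Gottwald, Wormell and Wouters found numerically that, for perturbations of size $\varepsilon$, the critical length grows like $\varepsilon^{-0.91}$. We prove that the exponent is exactly $1$ for almost every mixing chaotic parameter and every Lipschitz observable with nonzero variance. Below the threshold, time averages obey the central limit theorem of the unperturbed map, even if the perturbation leads into a periodic window, and the test has no power. Above it, randomly placed perturbations lead to rejection with probability tending to one. We further show that localized indicator observables can lower the exponent to $1/2$, and no further.

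*Keywords:* linear response theory; logistic map; central limit theorem; goodness-of-fit test

## 1. Introduction

Linear response theory describes how the averages of a chaotic system change under a small change of parameter. It is valid for uniformly hyperbolic systems [2], but fails in simple systems with critical points [3]. Since it is used far outside the hyperbolic setting, it matters whether a failure would be visible in the available data.

Gottwald, Wormell and Wouters [1] introduced a $\chi^2$-test for this purpose, which was later applied to high-dimensional systems [4]. For the logistic map they observed that short time series appear consistent with linear response. They fitted the law $N_b\sim\varepsilon^{-\gamma}$, with $\gamma=0.91$, to the data length $N_b$ at which the breakdown becomes detectable. They also observed that localized observables need less data.

Two lines of rigorous work bear on these findings. The first concerns infinite-time averages. Ruelle [5] described the invariant density as a sum of moving spikes. Baladi, Benedicks and Schnellmann [6] bounded the response by $\varepsilon^{1/2}|\log\varepsilon|^\Gamma$, $\Gamma>4$, on large sets of chaotic parameters. Their lower bound holds at Misiurewicz–Thurston parameters, for one specially constructed observable and along one sequence of perturbations. Baladi and Smania [7] related the problem to derivatives of order $1/2$.

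The second concerns finite times. Dobbs and Korepanov [8] showed that at Misiurewicz parameters, which form a null set, the unperturbed law of large numbers survives all perturbations if $N\varepsilon\to0$, and that this timescale is sharp.

These results do not determine $\gamma$. The test is sensitive to fluctuations of order $N^{-1/2}$, which a law of large numbers does not see. To show that it succeeds, one must bound from below the distance of the response from *every* straight line, for the given observable and at *every* small scale.

Here we supply both ingredients at typical parameters and obtain
$$N_b=\varepsilon^{-1+o(1)}$$
(Theorem 1). For small bins that may be tuned to the perturbation, the optimal length is $\varepsilon^{-1/2}$ up to a logarithm (Theorem 2). We use the binding argument of [9] and a tower with smooth cut-offs in the style of [10, 11, 6]. The idea of modifying the map on a tiny set in order to treat all perturbations is taken from [8].

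Section 2 fixes the setting and Section 3 recalls the test. Section 4 describes the mechanism of the breakdown, and Section 5 derives the detection thresholds. Section 6 gives a summary. The longer proofs are in the appendices.

## 2. Linear response and the logistic map

For the map $f(x)=ax(1-x)$ on $[0,1]$ write $c=\frac12$, $c_k=f^k(c)$ and $D_k=|Df^k(c_1)|$. Given $K,\lambda>1$, let $\mathcal C=\mathcal C(K,\lambda)$ be the set of $a\in(2,4)$ with
$$D_k\ge \lambda^k/K,\qquad |c_k-c|\ge 1/(Kk^2)\qquad\text{for all }k\ge1 .$$
Almost every parameter without a periodic attractor lies in some $\mathcal C(K,\lambda)$ [12]. Countably many pairs $(K,\lambda)$ suffice, so almost every such parameter is a Lebesgue density point of a set $\mathcal C$ containing it.

We use the following standard facts for $a\in\mathcal C$ [13]. There is a unique absolutely continuous invariant measure (a.c.i.m.), and almost every orbit eventually enters the set where its density is positive. All periodic orbits are repelling. There is no interval on which all iterates are monotone.

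Throughout we fix $a_0\in\mathcal C$ whose a.c.i.m. is mixing, and consider
$$f_t(x)=a_0(1+t)\,x(1-x),\qquad |t|\le\varepsilon .$$
We call $t$ *good* if $a_0(1+t)\in\mathcal C$. In that case $\rho_t$ denotes the invariant density and $\langle A\rangle_t=\int A\rho_t$. The transfer operator of $f_t$ is $\mathcal L_t=\tau_*\mathcal L_0$, where $\tau(x)=(1+t)x$ and $\tau_*$ denotes push-forward of densities.

Levin [14] proved that for $z^2+v$ the sum of the reciprocal derivatives along the orbit of $v$ is nonzero whenever it converges absolutely. In our coordinates this is the transversality condition
$$J=\sum_{j\ge0}\frac{c_{j+1}}{Df_0^j(c_1)}\neq0 .$$

Except in Section 5.2, $A$ is a fixed Lipschitz observable whose Green–Kubo variance $\sigma^2$ under $f_0$ is positive.

This includes $A(x)=x$. Indeed, if $\sigma=0$ then $A-\langle A\rangle_0$ is a measurable coboundary. The transfer function is then Hölder continuous on some interval [15]. That interval is eventually mapped onto $[c_2,c_1]$, so the transfer function is bounded there, and all periodic orbits in $[c_2,c_1]$ have the same mean. For $A(x)=x$ the fixed point has mean $1-1/a_0$ and the orbit of period two has mean $(a_0+1)/(2a_0)$. These differ, since $a_0>3$.

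We put $\Lambda=\log(1/\varepsilon)$ and always take $\varepsilon$ small. Constants $C$ are independent of $\varepsilon$, $t$ and $N$. We write $B(x,d)=[x-d,x+d]$. Densities are extended by zero outside $[0,1]$, and $\operatorname{var}$ denotes total variation on $\mathbb R$.

## 3. Testing for linear response

Fix $M\ge3$ and choose perturbations $\varepsilon_i=\varepsilon u_i$ with distinct $u_1,\dots,u_M\in[-1,1]$. For each $i$ we observe
$$\bar A_i=\frac1N\sum_{n<N}A(f_{\varepsilon_i}^n x_i).$$
The initial points $x_i$ are independent and drawn from a fixed probability density. When $\varepsilon_i$ is good we also allow $x_i$ to be drawn from $\rho_{\varepsilon_i}$, as in [1].

The statistic of [1] is
$$\chi^2=N\min_{\ell}\sum_{i=1}^M\frac{(\bar A_i-\ell(u_i))^2}{s_i^2},$$
where $\ell$ ranges over affine functions. Linear response is rejected at level $\alpha$ if $\chi^2$ exceeds the $(1-\alpha)$-quantile of the $\chi^2_{M-2}$ distribution. We allow any weights with $s_i\to\sigma$ in probability. By Proposition 2 below, the Green–Kubo standard deviations $\sigma_i$ of good perturbations qualify.

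For good perturbations, the mismatch between the response and its best linear fit is
$$Q=\min_\ell\sum_{i=1}^M\frac{(\langle A\rangle_{\varepsilon_i}-\ell(u_i))^2}{\sigma_i^2}.$$
The critical length of [1] is the value of $N$ at which $M-2+NQ$ reaches the quantile. It is a constant multiple of $1/Q$, and we set $N_b=1/Q$.

## 4. Mechanism of the breakdown

### 4.1. Statistics of the perturbed maps

Let $\varphi$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$ and be linear in between. Put
$$\varphi_l(x)=\varphi(2^l|x-c|),\qquad \zeta_l=\varphi_l-\varphi_{l+1}.$$
We consider a Markov operator $P$ in two cases.

**(G)** The perturbation $t$ is good, and $P=\mathcal L_t$.

**(R)** The perturbation $|t|\le\varepsilon$ is arbitrary, $\eta\in(0,\frac12)$ is fixed, $l_1=\lceil(1-\eta)\log_2(1/\varepsilon)\rceil$, and
$$Pg=\mathcal L_t\big((1-\varphi_{l_1})g\big)+\mathbf 1_{[0,1]}\int\varphi_{l_1}g .$$
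The corresponding Markov chain follows $f_t$, except that at $x$ it is restarted from the uniform distribution with probability $\varphi_{l_1}(x)$.

**Proposition 1.** *In both cases there is a Banach space $\mathcal B\subset L^1$ with the following properties. The constants $C$ and $\vartheta<1$ are uniform in $t$ and $\varepsilon$.*

1. *$\|g\|_1\le C\|g\|_{\mathcal B}$, $\ \|g\|_{\mathcal B}\le C\operatorname{var}g$, and $\|hg\|_{\mathcal B}\le C\operatorname{var}h\,\|g\|_{\mathcal B}$.*
2. *$\int_{B(c,d)}|g|\le Cd\,\|g\|_{\mathcal B}$ for all $d>0$.*
3. *For each $s\in(0,1)$, every $g\in\mathcal B$ splits as $g=b+r$ with $\operatorname{var}b\le Cs^{-3}\|g\|_{\mathcal B}$ and $\|r\|_1\le Cs\|g\|_{\mathcal B}$.*
4. *There is a probability density $\rho_P$ with $\|\rho_P\|_{\mathcal B}\le C$ and $\|P^ng-\rho_P\int g\|_{\mathcal B}\le C\vartheta^n\|g\|_{\mathcal B}$.*
5. *In case (G), $\rho_P=\rho_t$, and there are $u\ge0$ with $\operatorname{var}u\le C$ and integers $l/2\le q_l\le Cl$ such that*
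$$\rho_t=u+\sum_{l\ge l_0}\ \sum_{k=1}^{q_l-1}\mathcal L_t^k(\zeta_lu).\tag{1}$$
*Here $l_0$ is a constant. The term $(l,k)$ has mass at most $C2^{-l}$ and variation at most $C2^l\lambda^{-k}$. Its support is at distance at least $1/(Cl^2)$ from $c$.*

The proof is in Appendix A. Summing (1) over $l$ for fixed $k$ gives the $k$-th spike of [5]. A function of bounded variation moves by at most $C\varepsilon\operatorname{var}$ in $L^1$ under $\tau_*^{\pm1}$. Hence
$$\|(\tau_*^{\pm1}-1)\mathcal L_t^k(\zeta_lu)\|_1\le C\min\{2^{-l},\ \varepsilon2^l\lambda^{-k}\},\tag{2}$$
and the sum of these bounds over $l$ is at most $C\sqrt\varepsilon\,\lambda^{-k/2}$.

Let $T=\lceil C_*\Lambda\rceil$, where the constant $C_*$ is large. In particular we require $\vartheta^T\le\varepsilon^4$.

**Proposition 2.** *In both cases:*

*(a) $\|\rho_P-\rho_0\|_1\le C\Lambda\sqrt\varepsilon$.*

*(b) Let $(x_n)$ be the Markov chain of $P$, started from a density of bounded $\mathcal B$-norm or from a fixed density in $L^1$. Then $N^{-1/2}\sum_{n<N}(A(x_n)-\int A\rho_P)$ approaches $\mathcal N(0,\sigma_P^2)$ in law as $N\to\infty$, uniformly in $t$ and $\varepsilon$. Here $\sigma_P^2$ is the Green–Kubo variance of the chain, and $\sigma_P\to\sigma$ as $\varepsilon\to0$.*

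*(c) There is $\rho_*>0$ such that $\int_{B(c,d)}|\rho_t-\rho_*|\le Cd\,\varepsilon^{1/5}$ for all good $t$ and all $d\le\varepsilon^{1/4}$.*

*Proof.* (a) By (2) and property 2 for $f_0$,
$$\|P\rho_0-\rho_0\|_1\le\|\tau_*\rho_0-\rho_0\|_1+C\varepsilon^{1-\eta}\le C\sqrt\varepsilon ,$$
where the term $C\varepsilon^{1-\eta}$ occurs only in case (R). Thus $\|P^T\rho_0-\rho_0\|_1\le CT\sqrt\varepsilon$. Splitting $\rho_0$ by property 3 with $s=\varepsilon$, and using property 4, gives $\|P^T\rho_0-\rho_P\|_1\le C\varepsilon$.

(b) We use the spectral method [16]. With $\psi_P=A-\int A\rho_P$, the operators $P_\xi g=P(e^{i\xi\psi_P}g)$ are analytic in $\xi$, with uniform bounds by property 1. Property 4 gives a uniform spectral gap at $\xi=0$. The leading eigenvalue is therefore $1-\sigma_P^2\xi^2/2+O(\xi^3)$, and the leading projection changes by $O(\xi)$. So the characteristic function satisfies
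$$\int P^N_{\xi/\sqrt N}\,g=e^{-\sigma_P^2\xi^2/2}+O(N^{-1/2})$$
for each fixed $\xi$, uniformly. A fixed $L^1$ density can be approximated in $L^1$ by densities of bounded variation.

As $\varepsilon\to0$ we have $P\to\mathcal L_0$ strongly on $L^1$ and $\rho_P\to\rho_0$. Each term of the Green–Kubo series thus converges, and the series is dominated by $C\vartheta^n$.

(c) Let $v_n=\mathcal L_t^n1$. The interior of $B(c,1/(Kn^2))$ contains no critical value of $f_t^n$. The Koebe principle [13], applied to each inverse branch, gives $|v_n'|\le Cn^2v_n$ on half of this interval. Properties 2 and 4, with $d\to0$, give $|v_{n+1}(c)-v_n(c)|\le C\vartheta^n$. Call the limit $\rho_*(t)$. Choosing $n\asymp\log(1/d)$ with $\vartheta^n\le d$, we obtain for small $d$
$$\int_{B(c,d)}|\rho_t-\rho_*(t)|\le Cd^2\log^2(1/d).$$
Taking $d=\varepsilon^{1/4}$ and using (a) shows $|\rho_*(t)-\rho_*(0)|\le C\varepsilon^{1/4}\Lambda^2$. This proves the estimate with $\rho_*=\rho_*(0)$.

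By (1), $\rho_0$ is bounded below on some interval. Some iterate of that interval is a neighbourhood of $c$, and $|f_0'|\le4$. So $\rho_0$ is bounded below near $c$, and $\rho_*>0$. ∎

### 4.2. Size and roughness of the response

From here on $c_1$ refers to $f_0$. Put $\psi=A-\langle A\rangle_0$ and
$$G=\mathbf 1_{[0,1]}\sum_{n<T}\psi\circ f_0^n,\qquad H(y)=\int_{-\infty}^y\frac{G(z)}{\sqrt{y-z}}\,dz .$$
The function $H$ is a half-order integral of a Birkhoff sum of the unperturbed map. It describes the response to leading order.

**Proposition 3.** *There are $\kappa>0$ and numbers $J_\varepsilon\to J$ such that, for all good $|t|\le\varepsilon$,*
$$\langle A\rangle_t-\langle A\rangle_0=\frac{\rho_*}{\sqrt{a_0}}\big[H(c_1+J_\varepsilon t)-H(c_1)\big]+O(\varepsilon^{1/2+\kappa}).$$

The next statement bounds the increments of $H$, and shows that no straight line stays close to a positive fraction of its graph.

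**Proposition 4.** *(a) For $x,y\in B(c_1,2\sqrt\varepsilon)$ we have $|H(x)-H(y)|\le C\log\Lambda\,|x-y|^{1/2}$.*

*(b) Let $r=2|J|\varepsilon$ and $\omega=\sqrt\varepsilon\,\exp(-\frac14(\log\Lambda)^3)$. Then*
$$\sup_{\ell\ \mathrm{affine}}\operatorname{Leb}\{y\in B(c_1,r):|H(y)-\ell(y)|\le\omega\}=o(\varepsilon).$$

These propositions are proved in Appendices B and C.

## 5. Resolving the breakdown with finite data

### 5.1. Effect of the data length and the perturbation size

**Theorem 1.** *Let $\varepsilon\to0$ and $N=N(\varepsilon)\to\infty$.*

*(a) Suppose $N\le\varepsilon^{-1+\delta}$ for some fixed $\delta>0$. Then for every choice of the $u_i$, which may depend on $\varepsilon$,*
$$\frac{\sqrt N}{\sigma}\big(\bar A_i-\langle A\rangle_0\big)_{i=1}^M\ \Longrightarrow\ \mathcal N(0,I_M).\tag{3}$$
*Moreover $\chi^2\Rightarrow\chi^2_{M-2}$, so the probability of rejection tends to $\alpha$.*

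*(b) If all $\varepsilon_i$ are good, the same conclusions hold whenever $N\varepsilon(\log\Lambda)^2\to0$.*

*(c) Suppose $a_0$ is a density point of $\mathcal C$, and $(u_1,\dots,u_M)$ is drawn from a fixed absolutely continuous law on $[-1,1]^M$. If $N\varepsilon\ge\exp((\log\Lambda)^3)$, the probability of rejection tends to $1$. Furthermore, with probability tending to $1$, all $\varepsilon_i$ are good and*
$$\frac{1}{C\varepsilon(\log\Lambda)^2}\le N_b\le\frac{\exp((\log\Lambda)^3)}{\varepsilon}.\tag{4}$$

Since $\log\Lambda=\log\log(1/\varepsilon)$, both sides of (4) are $\varepsilon^{-1+o(1)}$. By Section 2, the theorem applies to almost every parameter with a mixing a.c.i.m.

*Proof.* (a) We may assume $\delta<1$. Use case (R) with $\eta=\delta/2$. The chain coincides with the true orbit until its first restart. For an initial density of bounded $\mathcal B$-norm, properties 2 and 4 bound the probability of a restart before time $N$ by
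$$CN\varepsilon^{1-\eta}\le C\varepsilon^{\delta/2}.$$
By Proposition 2(a),
$$\sqrt N\,\Big|\int A\rho_P-\langle A\rangle_0\Big|\le C\Lambda\varepsilon^{\delta/2}\to0 .$$
Proposition 2(b) and independence now give (3). A fixed initial density in $L^1$ is handled by approximation. An equilibrium start at a good perturbation is handled by case (G), with the same bound on the bias.

Up to a factor tending to $1$ in probability, $\chi^2$ is the squared norm of the orthogonal projection of the vector in (3) onto a subspace of dimension $M-2$. The set of such subspaces is compact, so $\chi^2\Rightarrow\chi^2_{M-2}$.

(b) Propositions 3 and 4(a) give
$$|\langle A\rangle_{\varepsilon_i}-\langle A\rangle_0|\le C\sqrt\varepsilon\,\log\Lambda .\tag{5}$$
We conclude as in (a), using case (G).

(c) Since $a_0$ is a density point, all $\varepsilon_i$ are good with probability tending to $1$. Put
$$R=\min_\ell\max_i|\langle A\rangle_{\varepsilon_i}-\ell(u_i)|,\qquad y_i=c_1+J_\varepsilon\varepsilon u_i\in B(c_1,r).$$
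Suppose that $R<\omega/\Lambda$ and $|u_1-u_2|\ge\Lambda^{-1/2}$. By Proposition 3, the values $H(y_i)$ lie within $C\omega/\Lambda$ of an affine function. Hence $H(y_3)$ lies within $C\omega\Lambda^{-1/2}\le\omega$ of the line interpolating $H$ at $y_1$ and $y_2$.

By Proposition 4(b), and because $J\ne0$, this confines $u_3$ to a set of measure $o(1)$, uniformly in $u_1,u_2$. Fubini's theorem and absolute continuity show that $R\ge\omega/\Lambda$ with probability tending to $1$. Together with (5) this gives (4).

Finally, Proposition 2(b) gives $\bar A_i=\langle A\rangle_{\varepsilon_i}+O_{\mathbb P}(N^{-1/2})$ uniformly over good perturbations. Therefore
$$\sqrt{\chi^2}\ge\frac{\sqrt N\,R-O_{\mathbb P}(1)}{\max_i s_i}.$$
The right-hand side tends to infinity in probability, since $N\omega^2/\Lambda^2\ge\Lambda^{-2}\exp(\frac12(\log\Lambda)^3)\to\infty$. ∎

The limit (3) is also the limit for $M$ copies of the unperturbed system. The failure in (a) is thus shared by every test whose rejection region, in terms of the vector in (3), is a fixed set with boundary of measure zero.

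### 5.2. Effect of the observable

By Theorem 1, no fixed Lipschitz observable with $\sigma>0$ changes the exponent. The localized observables of [1] depend on $\varepsilon$. We now determine what localization can achieve for histogram bins $A=\mathbf 1_U$, where $U$ is an interval. Write $\pi=\int_U\rho_0$ and $\pi_i=\int_U\rho_{\varepsilon_i}$.

**Theorem 2.** *Let all $\varepsilon_i$ be good, and let $u_1,u_2,u_3$ stay a fixed distance apart. There is $\pi_*>0$ such that every interval $U$ with $\pi\le\pi_*$ and all $\pi_i>0$ satisfies*
$$N_b\ge\frac1C\max\Big\{\frac{\pi}{\varepsilon\Lambda^2},\ \frac1{\Lambda\sqrt\varepsilon}\Big\}.$$
*For $U=[c_1-\varepsilon,1]$ we have $N_b\le C\Lambda/\sqrt\varepsilon$.*

*Proof.* The correlation of $\mathbf 1_U$ at lag $n$ under $f_{\varepsilon_i}$ lies in $[-\pi_i^2,\pi_i]$. By Proposition 1 its modulus is at most $C\vartheta^n$. Splitting the Green–Kubo sum at $n\asymp\log(1/\pi_i)$ gives, for small $\pi_i$,
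$$\pi_i/2\le\sigma_i^2\le C\pi_i\log(1/\pi_i).$$
Proposition 2(a) gives $|\pi_i-\pi|\le C_0\Lambda\sqrt\varepsilon$.

If $\pi\le2C_0\Lambda\sqrt\varepsilon$, the fit $\ell=0$ gives $Q\le2\sum_i\pi_i\le C\Lambda\sqrt\varepsilon$. Otherwise $\pi_i\ge\pi/2$, and the fit $\ell=\pi$ gives $Q\le C\Lambda^2\varepsilon/\pi$. In either case the lower bound on $N_b$ follows.

For $U=[c_1-\varepsilon,1]$ we have $f_t^{-1}U=B(c,d)$ with $a_0(1+t)d^2=\varepsilon+c_1t$. Invariance and Proposition 2(c) yield
$$\pi_i=2\rho_*\sqrt{\varepsilon/a_0}\,\big(\sqrt{1+c_1u_i}+o(1)\big).$$
The function $\sqrt{1+c_1u}$ is strictly concave. So every line misses one of $\pi_1,\pi_2,\pi_3$ by at least $\sqrt\varepsilon/C$. Since $\sigma_i^2\le C\Lambda\sqrt\varepsilon$, we get $Q\ge\sqrt\varepsilon/(C\Lambda)$. ∎

This gain must be interpreted with care. The extremal bin registers the motion of the edge of the attractor. The same effect occurs for the conjugate family $\tau\circ f_0\circ\tau^{-1}$, in which every smooth observable has linear response.

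## 6. Summary and conclusion

For almost every mixing chaotic logistic map we have shown the following.

- The critical data length is $\varepsilon^{-1+o(1)}$ for every Lipschitz observable with nonzero variance, including $A(x)=x$. The asymptotic value of the exponent fitted in [1] is $\gamma=1$.
- For $N\le\varepsilon^{-1+\delta}$, every perturbation leaves the Gaussian limit of the time averages unchanged. Passing the test in this regime is no evidence for linear response.
- Among small bins tuned to the perturbation, the best possible exponent is $1/2$.

Some questions remain open. We do not know whether the particular value $a_0=3.8$ used in [1] satisfies our hypotheses, and we have not treated non-mixing attractors. Parts (a) and (b) of Theorem 1 cover an exactly equidistant grid, but part (c) needs some randomization of the grid. The slowly varying factors in (4) do not match. Theorem 2 concerns $N_b$ only, and we do not claim a limit law for its observables.

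## Appendix A. Proof of Proposition 1

### A.1. Distortion and binding

For a logistic map $f$ put $\Sigma_p(y)=\sum_{j<p}|Df^j(y)|/|f^jy-c|$.

**Lemma A.1.** *Let $f$ and $\tilde f=(1+t)f$ be logistic maps with $|t|\le\frac12$, and let $d=|\tilde y-y|+|t|\sum_{j=1}^p|Df^j(y)|^{-1}$. If $d\,\Sigma_p(y)\le\frac18$, then for $k\le p$*
$$|\tilde f^k\tilde y-f^ky|\le2d\,|Df^k(y)|,\qquad\Big|\log\frac{D\tilde f^k(\tilde y)}{Df^k(y)}\Big|\le4d\,\Sigma_p(y)+2p|t| .$$

*Proof.* With $y_k=f^ky$ and $e_k=\tilde f^k\tilde y-y_k$ we have
$$e_{k+1}=f'(y_k)\,e_k\Big(1+\frac{e_k}{2(y_k-c)}\Big)+t f(y_k+e_k),\qquad \frac{\tilde f'(y_k+e_k)}{f'(y_k)}=(1+t)\Big(1+\frac{e_k}{y_k-c}\Big).$$
Divide the first identity by $Df^{k+1}(y)$. Induction gives $|e_k|\le e^{1/8}d\,|Df^k(y)|$ and $\sum_{j<k}|e_j|/|y_j-c|\le2d\,\Sigma_p(y)\le\frac14$. The second identity then gives the derivative bound. ∎

We call an interval $I\ni y$ *undistorted up to time $p$* if $|I|\Sigma_p(y)\le\frac18$. By the lemma, each $f^k$ with $k\le p$ is then a diffeomorphism on $I$, the variation of $\log|Df^k|$ on $I$ is at most $C$, and $\sum_{k<p}|f^kI|\le C$.

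Let $p(R)=\min\{k:D_k\ge R\}$. For parameters in $\mathcal C$ and $R\ge2$,
$$\log_4R\le p(R)\le C\log R,\qquad D_{p(R)}\le4R,\qquad\Sigma_{p(R)}(c_1)\le CR\log^3R .$$
Let $p_\varepsilon$ be the value of $p(\varepsilon^{-1}\Lambda^{-4})$ for $f_0$. Then $\varepsilon\Sigma_{p_\varepsilon}(c_1)\le C/\Lambda$. By Lemma A.1, for all $|t|\le\varepsilon$ and $k\le p_\varepsilon$, the quantities $D_k$ and $|c_k-c|$ of $f_t$ agree with those of $f_0$ up to a factor $2$.

For the rest of this appendix, $f=f_t$ and $\mathcal L=\mathcal L_t$, and $c_k$, $D_k$, $p(\cdot)$ refer to $f$. In case (G) set $l_1=\infty$, $\varphi_{l_1}=0$ and $\eta=\frac14$. For $l_0\le l<l_1$, with $l_0$ a large constant, define
$$q_l=1+p(4^ll^{-4})\quad\text{in case (G)},\qquad q_l=1+\min\{p(4^ll^{-4}),\,p_\varepsilon\}\quad\text{in case (R)}.$$
Then $2\le q_l\le Cl$, and $q_l\ge l/2$ in case (G). Moreover
$$\Gamma_l:=2^{-l}D_{q_l-1}\ge2^{\eta l/2}.\tag{6}$$
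Indeed, either $\Gamma_l\ge2^ll^{-4}$, or $q_l-1=p_\varepsilon$ and $\Gamma_l\ge\frac12\varepsilon^{-\eta}\Lambda^{-4}\ge\varepsilon^{-\eta/2}$.

Since $4^{-l}\Sigma_{q_l-1}(c_1)\le C/l$, the interval $f(B(c,2^{1-l}))$ is undistorted up to time $q_l-1$. Hence for $0<|x-c|\le2^{1-l}$ and $1\le k\le q_l$,
$$|Df^k(x)|\asymp|x-c|D_{k-1},\qquad|(\log|Df^k|)'(x)|\le\frac C{|x-c|},\qquad |f^kx-c|\ge\frac1{Cl^2}\ \text{ if }k<q_l.\tag{7}$$
The constants do not depend on $l_0$. Let $Z_l=\{2^{-l-1}\le|x-c|\le2^{1-l}\}$, which contains the support of $\zeta_l$. For $g$ supported in $Z_l$ and $1\le k\le q_l$, (7) gives
$$\|g\|_1\le C2^{-l}\operatorname{var}g,\qquad\operatorname{var}\mathcal L^kg\le C2^lD_{k-1}^{-1}\operatorname{var}g.\tag{8}$$

### A.2. Expansion

We add an index $l=0$ with $Z_0=\{x\in[0,1]:|x-c|\ge2^{-l_0}\}$, $\zeta_0=1-\varphi_{l_0}$ and $q_0=1$. Put $w_0=1$ and $w_l=2^{-\eta l/4}$ for $l\ge l_0$.

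**Lemma A.2.** *There are a uniform $\theta<1$, with $\theta^{-q_l}\le2^{\eta l/8}$ for $l\ge l_0$, and a Borel function $W$ with $C^{-1}\le W\le1$, such that*
$$W(f^{q_l}x)\le\theta^{q_l}w_l\,|Df^{q_l}(x)|\,W(x)\qquad(x\in Z_l).\tag{9}$$
*In case (G), moreover,*
$$|Df^k(x)|\ge C^{-1}\min_{j<k}|f^jx-c|\qquad\text{for all }x\text{ and }k\ge1.\tag{10}$$

*Proof.* We first recall a classical argument (cf. [18]). For the map $f_0$, with $x_j=f_0^jx$,
$$|x_n-c|\le|x_j-c|\ \text{ for all }j<n\quad\Longrightarrow\quad|Df_0^n(x)|\ge1.\tag{11}$$
Use induction on $n$. If equality holds for some $j<n$, then by symmetry $x_n$ is periodic and $|Df_0^{n-j}(x_j)|$ is the modulus of a repelling multiplier. The induction hypothesis covers the first $j$ steps. Otherwise, take the maximal interval around $x$ on which all inequalities are strict. The map $f_0^n$ has no critical point there, and the previous case applies at both endpoints. The minimum principle for negative Schwarzian derivative [13] gives (11).

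Let $\delta_1=2^{-l_0}$. By Mañé's theorem [13], orbit segments that stay in $Z_0$ expand exponentially, with constants depending on $\delta_1$. This persists for small $t$.

Consider an $f_0$-orbit with $x_0,\dots,x_{n-1}\in Z_0$ and $|x_n-c|\le2\delta_1$. We claim that $|Df_0^n(x_0)|\ge1$. Up to the first visit to $B(c,2\delta_1)$, at time $j$, this is (11). If $j<n$, then $x_j\in Z_{l_0}$. By (6) and (7), the next $q_{l_0}$ steps expand, and no further visit occurs before time $j+q_{l_0}$. Repeating the argument proves the claim.

For small $t$, such segments of $f_t$-orbits have derivative at least $\frac12$. This follows by continuity for bounded $n$, and by Mañé's theorem for large $n$. For $\theta$ close to $1$ they therefore satisfy $\theta^n|Df^n|\ge\frac14$. Arbitrary segments in $Z_0$ satisfy $\theta^n|Df^n|\ge C^{-1}$.

Call a *chain* a finite succession of steps $x\mapsto f^{q_l}x$ with $x\in Z_l$. Its *weight* is the product of the factors $\theta^{q_l}w_l|Df^{q_l}(x)|$. By (6) and (7), each step with $l\ge l_0$ has a factor at least $C^{-1}2^{\eta l/8}$, with $C$ independent of $l_0$. For large $l_0$ this is at least $4$, which compensates for the preceding run of steps with $l=0$. Hence all chains have weight at least $C^{-1}$.

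Let $W(y)$ be the infimum of the weights of chains ending at $y$, including the empty chain. Then (9) holds. In case (G), every orbit segment avoiding $c$ is a chain followed by at most one incomplete step. Applying (7) to that step gives (10). ∎

### A.3. The tower

Consider vectors $\mathbf g=(g_0,(g_{l,k}))$ of functions of bounded variation, where $l_0\le l<l_1$, $1\le k<q_l$, and $g_{l,k}$ is supported in $Z_l$. Define
$$\Pi\mathbf g=g_0+\sum_{l,k}\mathcal L^kg_{l,k},\qquad|\mathbf g|=\|g_0\|_1+\sum_{l,k}\|g_{l,k}\|_1,$$
$$\|\mathbf g\|=\int W|dg_0|+\sum_{l,k}\nu_{l,k},\qquad\nu_{l,k}=\theta^kw_l\int W|dg_{l,k}| .$$
By (8),
$$\operatorname{var}g_{l,k}\le C2^{3\eta l/8}\nu_{l,k},\qquad\|g_{l,k}\|_1\le C2^{-l/2}\nu_{l,k},\qquad\operatorname{var}\mathcal L^kg_{l,k}\le C2^{3l/2}\nu_{l,k}.\tag{12}$$
Let $\mathcal B$ be the image under $\Pi$ of the vectors of finite norm, with the quotient norm.

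Property 1 follows from (12) and the identity $h\,\mathcal L^kg=\mathcal L^k((h\circ f^k)g)$, since $f^k$ has two monotone branches on $Z_l$. For property 2, the term $\mathcal L^kg_{l,k}$ meets $B(c,d)$ only if $l^{-2}\le Cd$, and then its mass is at most $Cd\,\nu_{l,k}$. For property 3, let $\mathbf r$ consist of the components with $2^{-l/2}<s$. Then
$$\Pi\mathbf g=b+\Pi\mathbf r,\qquad\operatorname{var}b\le Cs^{-3}\|\mathbf g\|,\qquad\|\mathbf r\|\le\|\mathbf g\|,\qquad|\mathbf r|\le Cs\|\mathbf g\|.\tag{13}$$

Define $\mathbf g'=\hat P\mathbf g$ by $g'_{l,1}=\zeta_lg_0$, $\ g'_{l,k+1}=g_{l,k}$, and
$$g_0'=\mathcal L(\zeta_0g_0)+\sum_l\mathcal L^{q_l}g_{l,q_l-1}+\mathbf 1_{[0,1]}\int\varphi_{l_1}g_0 .$$
By (7), the terms $\mathcal L^kg_{l,k}$ avoid the support of $\varphi_{l_1}$. Hence $\Pi\hat P=P\Pi$. Also $|\hat P\mathbf g|\le|\mathbf g|$.

We now differentiate each component of $\hat P\mathbf g$. By (9) and $\zeta_0+\sum_l\zeta_l\le1$, the terms in which the derivative falls on $\mathbf g$ add up to at most $\theta\|\mathbf g\|$. The other terms come from the cut-offs, the restart and the distortion bound in (7). This gives
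$$\|\hat P\mathbf g\|\le\theta\|\mathbf g\|+C|\mathbf g|+C\sum_lw_l2^l\int_{Z_l}|g_0|+C\sum_l2^l\Gamma_l^{-1}\|g_{l,q_l-1}\|_1 .$$
In the two sums, the terms with $l\le l_2$ contribute at most $C2^{l_2}|\mathbf g|$. By (6), (8) and (12), the terms with $l>l_2$ contribute at most $C2^{-\eta l_2/8}\|\mathbf g\|$. Fixing $l_2$ large and iterating, we obtain $\theta_1<1$ with
$$\|\hat P^n\mathbf g\|\le\theta_1^n\|\mathbf g\|+C|\mathbf g|.\tag{14}$$
In particular, the powers of $P$ are uniformly bounded on $\mathcal B$.

To prove property 4, fix a small $s$. Apply (14) to both parts of (13), and use $\|b\|_1\le\|\Pi\mathbf g\|_1+|\mathbf r|$. For $n_1$ large, depending only on $s$, this yields
$$\|P^{n_1}g\|_{\mathcal B}\le Cs\|g\|_{\mathcal B}+C\|g\|_1.\tag{15}$$

For $b$ of bounded variation, mixing gives $\mathcal L_0^nb\to\rho_0\int b$ weakly in $L^1$. By (13), (14) and Helly's theorem the sequence is relatively compact, so it converges in norm. The convergence is uniform on the compact set $\{\operatorname{var}b\le Cs^{-3}\}$. Since $P\to\mathcal L_0$ strongly as $\varepsilon\to0$, (13) gives $n_2$ such that, for small $\varepsilon$,
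$$\|P^{n_2}g\|_1\le Cs\|g\|_{\mathcal B}\qquad\text{whenever }\textstyle\int g=0 .$$
Combined with (15), this shows that $P^{n_1+n_2}$ contracts functions of mean zero by a factor $Cs\le\frac12$. Property 4 follows.

In case (G), the Cesàro averages of $\hat P^n(\mathbf 1_{[0,1]},0)$ are bounded by (14). By (12) and Helly's theorem, they have a limit point for $|\cdot|$. It is a nonnegative fixed vector, so it has the form $g_0=u$, $g_{l,k}=\zeta_lu$, with $\operatorname{var}u\le C$. Its projection is $\rho_t$. Property 5 now follows from (7) and (8). ∎

## Appendix B. Proof of Proposition 3

Write $f,\mathcal L$ for the unperturbed objects and $\tilde f,\tilde{\mathcal L},\tilde\rho,\tilde u$ for the perturbed ones. The symbol $\equiv$ means equality up to $O(\varepsilon^{1/2+\kappa})$ for some $\kappa>0$. Since $|G|\le C\Lambda$, an $L^1$ error of this form may be ignored when integrating against $G$.

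Call $h$ *tame* if $h=b+r$ with $\operatorname{var}b\le C\varepsilon^{-3}$ and $\|r\|_1\le C\varepsilon$. By property 3, functions of bounded norm in the space $\mathcal B$ of either map are tame. For tame $h$ we have $\int\psi\,\mathcal L^nh=O(\varepsilon)$ whenever $n\ge T$. Therefore
$$\int G\,\mathcal L^jh=\int Gh-\sum_{i<j}\int\psi\,\mathcal L^ih+O(j\varepsilon).\tag{16}$$
Taking $h=\tilde\rho$ and $j=1$ gives
$$\langle A\rangle_t-\langle A\rangle_0\equiv\int G\,(\tilde{\mathcal L}-\mathcal L)\tilde\rho .\tag{17}$$

Let $l_*=\lfloor0.45\log_2(1/\varepsilon)\rfloor$ and $m=\lfloor\kappa_0\Lambda\rfloor$. The first and second derivatives of $f_t^k(x)$ with respect to $(x,t)$ are at most $C_1^k$ for an absolute constant $C_1$. We choose $\kappa_0>0$ so small that $C_1^m\le\varepsilon^{-0.01}$ and $m<l_*/2$. Set
$$g=\rho_*\varphi_{l_*},\qquad J_\varepsilon=\sum_{j<m}\frac{c_{j+1}}{Df^j(c_1)} .$$

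*Step 1: only the tips of the first $m$ spikes matter.* Let $\tilde g=\varphi_{l_*}\tilde u$. Since $\mathcal L=\tau_*^{-1}\tilde{\mathcal L}$,
$$(\tilde{\mathcal L}-\mathcal L)\Big(\tilde\rho-\sum_{k<m}\tilde{\mathcal L}^k\tilde g\Big)=(1-\tau_*^{-1})\Big(\tilde\rho-\sum_{k=1}^m\tilde{\mathcal L}^k\tilde g\Big).$$
The bracket on the right consists of $\tilde u$ and those terms of (1) with $l<l_*$ or $k>m$. By (2), the right-hand side has $L^1$ norm at most $C(\varepsilon^{0.55}+\sqrt\varepsilon\,\lambda^{-m/2})$.

The terms of (1) other than $\tilde u$ meet the support of $\varphi_{l_*}$ only if $l^2\ge2^{l_*}/C$, and their total mass is $O(\varepsilon)$. Proposition 2(c) thus gives $\|\tilde g-g\|_1\le C\varepsilon^{0.65}$. We may therefore replace $\tilde\rho$ in (17) by $\sum_{k<m}\tilde{\mathcal L}^kg$. Applying (16) to each term and telescoping,
$$\langle A\rangle_t-\langle A\rangle_0\equiv\int G\,\tilde{\mathcal L}^mg+\sum_{k=1}^{m-1}\int\psi\,\tilde{\mathcal L}^kg-\int G\,\mathcal Lg.\tag{18}$$

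*Step 2: the perturbation acts as a translation.* The function $\mathcal Lg$ is supported within $C\varepsilon^{0.9}$ of $c_1$. It equals $\rho_*a_0^{-1/2}(c_1-y)_+^{-1/2}$ times a monotone cut-off. Let $h$ be its translate by $J_\varepsilon t$, which is tame.

The densities $\tilde{\mathcal L}^mg$ and $\mathcal L^{m-1}h$ are the push-forwards of $\mathcal Lg$ under
$$\Phi_1(y,t)=\tilde f^{m-1}((1+t)y),\qquad\Phi_2(y,t)=f^{m-1}(y+J_\varepsilon t),$$
respectively. By the definition of $J_\varepsilon$, these maps agree to first order at $(c_1,0)$. Also $|\partial_y\Phi_2|\ge1$ on $B(c_1,\varepsilon^{0.8})$. Taylor's theorem gives $\Phi_1=\Phi_2\circ(\mathrm{id}+e)$ on the support of $\mathcal Lg$, with
$$|e|\le C\varepsilon^{1.79},\qquad |e'|\le C\varepsilon^{0.89}.$$

Cut $\mathcal Lg$ at distance $\varepsilon^{1.79}$ from $c_1$. The tip has mass $O(\varepsilon^{0.895})$, and the rest has variation $O(\varepsilon^{-0.895})$. Hence
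$$\|\tilde{\mathcal L}^mg-\mathcal L^{m-1}h\|_1\le\|(\mathrm{id}+e)_*\mathcal Lg-\mathcal Lg\|_1\le C\varepsilon^{0.89}.$$
Since $\psi$ is Lipschitz, $\int\psi\,(\tilde{\mathcal L}^kg-\mathcal L^{k-1}h)=O(\varepsilon^{0.99})$ for $1\le k<m$. Substituting into (18), and using (16) for $h$ with $j=m-1$, we get
$$\langle A\rangle_t-\langle A\rangle_0\equiv\int G\,(h-\mathcal Lg).$$

*Step 3: removing the cut-off.* The difference between $\rho_*a_0^{-1/2}(c_1-y)_+^{-1/2}$ and $\mathcal Lg$ has variation $O(\varepsilon^{-0.45})$. Translating it by $J_\varepsilon t$ changes it by $O(\varepsilon^{0.55})$ in $L^1$. We may thus replace $\mathcal Lg$ by the full spike, which gives the stated formula. ∎

## Appendix C. Proof of Proposition 4

Here $f=f_0$ and $\mathcal L=\mathcal L_0$. By property 4, if $\|b\|_1\le C$ and $\operatorname{var}b\le\Lambda^C$, then
$$\sum_{n\ge0}\Big|\int\psi\,\mathcal L^nb\Big|\le\sum_{n\ge0}C\min\{1,\Lambda^C\vartheta^n\}\le C\log\Lambda.\tag{19}$$

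### C.1. The upper bound

We first show that if $b$ is supported in an interval $I\subset[0,1]$ and $\int b=0$, then
$$\Big|\int Gb\Big|\le C\log\Lambda\;|I|\operatorname{var}b.\tag{20}$$
Normalize $|I|\operatorname{var}b=1$, so that $\|b\|_1\le1$. Since $b$ has mean zero, $|\int(\psi\circ f^k)\,b|\le C|f^kI|$.

Fix $y\in I$. If $|I|\Sigma_T(y)\le\frac18$, we are done. Otherwise let $n<T$ be the last time with $|I|\Sigma_n(y)\le\frac18$. Some $j\le n$ then satisfies $|I||Df^j(y)|\ge|f^jy-c|/(8T)$. Thus $f^jI\subset B(c,d)$ with $d=CT|f^jI|$, and $b_1=\mathcal L^jb$ has mean zero and variation at most $CT/d$. The first $j$ terms of $\int Gb$ contribute $O(1)$.

If $d>2^{-l_0}$, apply (19) to $b_1$. Otherwise choose $l$ with $2^{-l-1}<d\le2^{-l}$. The next $q_l$ terms contribute $O(1)$, because $f(B(c,d))$ is undistorted up to time $q_l-1$. If $q_l\ge T$, nothing is left.

If $q_l<T$, then $l\le2T$. Choose $l'$ with $2^{l'-l}\asymp T^2$ and write
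$$b_1=\varphi_{l'}b_1+\sum_{l\le i<l'}\zeta_ib_1 .$$
The first part has $L^1$ norm $O(1/T)$, so it contributes $O(1)$ to the remaining terms. By (8) and $D_{q_l-1}\ge4^ll^{-4}$, the image of the second part under $\mathcal L^{q_l}$ has variation at most $CT^7$. Now (19) completes the proof of (20).

To deduce (a), let $d=|x-y|$ and use a smooth dyadic partition of unity to write
$$v_+^{-1/2}=k_0(v)+\sum_{j\ge j_0}2^{j/2}k_*(2^jv).$$
Here $k_0$ is Lipschitz and $k_*$ is smooth with support in $[\frac12,2]$. The constant $j_0$ is large enough that all supports below lie in $[0,1]$. We bound the contribution of each piece to $H(x)-H(y)$.

- The piece $k_0$ contributes at most $CTd\le C\sqrt d$.
- If $2^{-j}\ge d$, apply (20) to the difference of the two translates. This gives $C\log\Lambda\;d\,2^{j/2}$.
- If $2^{-j}<d$, join the two translates by $O(1+\log(2^jd))$ mass-preserving steps. Each step doubles or halves the width, or translates a bump of width comparable to $d$. By (20), this gives $C\log\Lambda\;2^{-j/2}(1+\log(2^jd))$.

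Summing over $j$ proves (a).

### C.2. The lower bound

Fix a smooth probability density $\beta$ supported in $[-1,1]$. For $y\in I_0=B(c_1,r)$ put
$$G_s(y)=\int G(y+sv)\,\beta(v)\,dv,\qquad\Omega(y)=\sup_{\omega^2\le s\le r}|G_s(y)-G_r(y)| .$$
We show that $\Omega$ is large at most points. We then show that it would be small on a set of positive proportion if (b) failed.

*Step 1: $\Omega(y)/\log\Lambda\to\infty$ in probability, for $y$ uniform in $I_0$.*

Let $p=p_\varepsilon$ and $n=\lfloor(\log\Lambda)^{5/2}\rfloor$. We take $C_*$ so large that $p+n\le T$. Write $S_k=\sum_{j<k}\psi\circ f^j$.

The interval $B(c_1,2r)$ is undistorted up to time $p$, and its image has length comparable to $\Lambda^{-4}$. So $z=f^py$ has a density of variation at most $C\Lambda^4$. After $O(\log\Lambda)=o(\sqrt n)$ further steps, this density has bounded $\mathcal B$-norm. Proposition 2(b) gives
$$S_n(z)/\sqrt n\ \Longrightarrow\ \mathcal N(0,\sigma^2).\tag{21}$$

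By property 2, outside an event of probability $O(n/\Lambda)$ we have $|f^jz-c|\ge\Lambda^{-5}$ for all $j<n$. For such $y$, (10) gives $|Df^j(y)|\le C\Lambda^5|Df^{p+n}(y)|$ for $p\le j\le p+n$. Also $\Sigma_p(y)\le C\Lambda^3|Df^p(y)|$. Hence
$$\Sigma_{p+n}(y)\le\Lambda^{11}|Df^{p+n}(y)| .$$

Take $s=\Lambda^{-12}/|Df^{p+n}(y)|$. Then
$$\omega^2\le\varepsilon\,4^{-n}\Lambda^{-9}\le s\le C\varepsilon\Lambda^{-3}\le r .$$
The interval $B(y,s)$ is undistorted up to time $p+n$, and its image has length comparable to $\Lambda^{-12}$. The first $p+n$ terms of $G_s(y)$ thus sum to $S_{p+n}(y)+O(1)$, and (19) bounds the others. So
$$G_s(y)=S_{p+n}(y)+O(\log\Lambda).$$
In the same way $G_r(y)=S_p(y)+O(\log\Lambda)$. It follows that $\Omega(y)\ge|S_n(z)|-C\log\Lambda$. Since $\sigma>0$ and $\sqrt n/\log\Lambda\to\infty$, the claim follows from (21).

*Step 2: inverting the half-order integral.* Define
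$$\hat\beta(v)=-\frac1\pi\int_0^\infty\beta'(v+w)\,w^{-1/2}dw,\qquad\hat\beta_s(v)=s^{-3/2}\hat\beta(v/s).$$
Then $\int_0^\infty\hat\beta(v+w)\,w^{-1/2}dw=\beta(v)$, and Fubini's theorem gives
$$G_s(y)=\int H(x)\,\hat\beta_s(x-y)\,dx .$$
The function $\hat\beta$ is bounded, has integral zero and vanishes for $v>1$. As $v\to-\infty$ it equals $-\frac1{2\pi}|v|^{-3/2}+O(|v|^{-5/2})$.

For $s\le r$, the kernel $\hat\beta_s-\hat\beta_r$ is therefore $O((s+|v|)^{-3/2})$ everywhere, and $O(r|v|^{-5/2})$ for $|v|\ge2r$. We use part (a) for $2r\le|x-y|\le\sqrt\varepsilon$, and $|H|\le CT$ beyond that range. This yields
$$|G_s(y)-G_r(y)|\le C\int_{|x-y|\le2r}\frac{|H(x)-H(y)|}{(s+|x-y|)^{3/2}}\,dx+C\log\Lambda.\tag{22}$$

*Step 3: conclusion.* Suppose (b) fails. Then there are $\gamma_0>0$, a sequence $\varepsilon\to0$ and affine functions $\ell$ such that
$$E=\{y\in I_0:|H(y)-\ell(y)|\le\omega\}$$
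has measure at least $\gamma_0r$. Constants may now depend on $\gamma_0$.

The set $E$ contains two points at distance at least $\gamma_0r$. By part (a), $|\ell'|\le C\log\Lambda/\sqrt r$. For $y\in E$ and $|x-y|\le2r$, comparison with the point of $E$ nearest to $x$ gives
$$|H(x)-H(y)|\le C\log\Lambda\,\operatorname{dist}(x,E)^{1/2}+2\omega+2|\ell'||x-y| .$$
Inserting this into (22), and using $s\ge\omega^2$, we obtain
$$\Omega(y)\le C\log\Lambda\,(1+\mathcal M(y)),\qquad\mathcal M(y)=\int_{B(c_1,3r)}\frac{\operatorname{dist}(x,E)^{1/2}}{|x-y|^{3/2}}\,dx .$$

The function $\mathcal M$ is a Marcinkiewicz integral [17], and we use the classical bound on its mean. For $x\notin E$,
$$\int_E|x-y|^{-3/2}\,dy\le4\operatorname{dist}(x,E)^{-1/2},$$
so $\int_E\mathcal M\le24r$. Hence $\mathcal M\le48/\gamma_0$ on a subset of $E$ of measure at least $\gamma_0r/2$. On this subset $\Omega\le C\log\Lambda$, which contradicts Step 1. ∎
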